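# Exact Solutions for the Boost-Invariant Disoriented Chiral Condensate at $\mathcal O(p^4)$, Including Pion Loops

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the boost-invariant Disoriented Chiral Condensate (DCC) through $\mathcal O(p^4)$ in the chiral expansion, including the one-loop term that enters at the same order as the four-derivative couplings. The solutions are explicit and exact in the amplitude. They hold for any number of massless flavors, and for both longitudinal and spherical expansion. We also solve in closed form the classical two-flavor equations that were previously integrated numerically. The loop changes the conclusions drawn from those equations. With the measured low-energy constants, the $\mathcal O(p^4)$ term slows the precession of the condensate by at most about 16%, whatever the amplitude, and it changes sign at early times. For the amplitude studied before, it equals the leading term at a proper time of 0.34 fm and is nearly six times larger at 0.2 fm. In spherical expansion, the condensate creates pion pairs with a Planck spectrum that does not depend on its amplitude.

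## I. Introduction

With $N$ massless quark flavors, QCD has an $SU(N)_L\otimes SU(N)_R$ symmetry that is broken spontaneously by the quark condensate. A high energy collision may leave behind a region in which the condensate is rotated away from its vacuum direction, a Disoriented Chiral Condensate [1–3]. Once the gradients in this region are small, its evolution is governed by the non-linear sigma model and can be computed in the momentum expansion [4].

At $\mathcal O(p^2)$ the boost-invariant solutions are known analytically [2,5]. For longitudinal expansion the field precesses through an angle $\kappa\ln\tau$, where $\tau$ is the proper time and $\kappa$ is the amplitude. It therefore oscillates without limit as $\tau\to0$. Davoudiasl [6] added the four-derivative terms for two flavors and integrated the classical equations numerically. He found that the oscillations stop, explained this by a power law $\tau^{2/3}$, and concluded that the solutions are qualitatively reliable down to $\tau\sim0.2$ fm. Pion loops were left out on large-$N_c$ grounds. In the chiral expansion, however, the one-loop term is also $\mathcal O(p^4)$, and the four-derivative couplings are scale dependent without it.

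Quantum effects have been studied in related settings. The large-$N$ linear sigma model has been evolved numerically in both geometries considered here [7]. One-loop chiral perturbation theory has been developed for a prescribed time-dependent decay constant [8]. It has also been applied to the static pion condensate at fixed isospin chemical potential [9], which in the massless limit is equivalent to precession at constant speed. Boost-invariant superfluids and their phonons are treated in Ref. [10]. To our knowledge, the complete $\mathcal O(p^4)$ evolution of the DCC has not been obtained.

In this paper we obtain it. For two flavors and longitudinal expansion, the angle of the condensate is

$$
\theta(\tau)=\kappa\ln\frac{\tau}{\tau_0}+\frac{\kappa}{(4\pi F\tau)^2}\left[\kappa^2\ln\frac{\Lambda^2\tau^2}{\kappa^2}+\kappa^2-w(\kappa)\right].
\tag{1.1}
$$

Here $F$ is the pion decay constant, $\Lambda\approx0.55$ GeV is fixed by $\pi\pi$ scattering, and $w$ is the function in Eq. (4.12). We derive the corresponding result for every $N$ and for spherical expansion. No expansion in $\kappa$ and no adiabatic approximation is made.

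Section II sets up the Lagrangian, and Section III solves the classical equations. Section IV computes the pion loop. In Section V we give the complete solutions and examine their range of validity. Section VI contains our conclusions.

## II. The Non-linear Sigma Model at $\mathcal O(p^4)$

For $\Sigma\in SU(N)$ and massless quarks, the Lagrangian is $\mathcal L^{(2)}+\mathcal L^{(4)}$, where

$$
\mathcal L^{(2)}=\frac{F^2}{4}{\rm Tr}\,\partial_\mu\Sigma^\dagger\partial^\mu\Sigma ,
\tag{2.1}
$$

$$
\begin{aligned}
\mathcal L^{(4)}={}&L_0\,{\rm Tr}(\partial_\mu\Sigma^\dagger\partial_\nu\Sigma\,\partial^\mu\Sigma^\dagger\partial^\nu\Sigma)+L_1\left[{\rm Tr}\,\partial_\mu\Sigma^\dagger\partial^\mu\Sigma\right]^2\\
&+L_2\,{\rm Tr}(\partial_\mu\Sigma^\dagger\partial_\nu\Sigma)\,{\rm Tr}(\partial^\mu\Sigma^\dagger\partial^\nu\Sigma)+L_3\,{\rm Tr}\left[(\partial_\mu\Sigma^\dagger\partial^\mu\Sigma)^2\right].
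\end{aligned}
\tag{2.2}
$$

The Wess–Zumino–Witten term involves derivatives in several independent directions, so it does not contribute for fields that depend on one variable.

We will need only $A=L_1+L_2$ and $B=L_0+L_3$. In $D$ dimensions these are renormalized according to [4,11]

$$
A=A^r+\frac{3}{16}\lambda,\qquad B=B^r+\frac{N}{16}\lambda,\qquad
\lambda=\frac{\mu^{D-4}}{16\pi^2}\left[\frac1{D-4}-\frac12(\ln4\pi-\gamma+1)\right].
\tag{2.3}
$$

For $N=2$ only the combination $4A+2B=l_1+l_2$ occurs. It equals $4\beta$, where $\beta=\beta_1+\beta_2$ is the coupling of Ref. [6]. In terms of the scale-independent constants $\bar l_{1,2}$,

$$
4A^r+2B^r=\frac{1}{32\pi^2}\ln\frac{\Lambda^2}{\mu^2},\qquad \Lambda=m_\pi\,e^{(\bar l_1+2\bar l_2)/6}.
\tag{2.4}
$$

The values $\bar l_1=-0.4\pm0.6$ and $\bar l_2=4.3\pm0.1$ [12] give $\Lambda=0.55\pm0.06$ GeV. As in Ref. [6], we use $F=93$ MeV.

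We consider expansion in $d=1$ or $d=3$ space directions, with $\tau^2=t^2-x_1^2-\dots-x_d^2$. The case $d=1$ is the longitudinal expansion of Ref. [6], and $d=3$ is spherical expansion. The volume element is proportional to $\tau^d\,d\tau$, and a prime denotes $d/d\tau$.

## III. The Classical Solutions

At $\mathcal O(p^2)$ the equation of motion says that $\tau^d\Sigma^\dagger\Sigma'$ is a constant matrix. A chiral rotation therefore brings every boost-invariant solution to the form

$$
\Sigma=\exp\left[i\,{\rm diag}(\theta_1,\dots,\theta_N)\right],\qquad \theta_i'=v_i\equiv\frac{\kappa_i}{\tau^d},\qquad \sum_i\kappa_i=0 .
\tag{3.1}
$$

For $N=2$ we write $\theta_1=-\theta_2=\theta$, $\kappa_1=-\kappa_2=\kappa>0$ and $v=\kappa/\tau^d$.

We next solve the classical problem of Ref. [6], which has $N=2$ and $d=1$. Write $\Sigma=U_0+i\vec\tau\cdot\vec U$, with $U$ a unit four-vector. For $U=U(\tau)$ the Lagrangian is $P(|U'|)$, where

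$$
P(u)=\tfrac12F^2u^2+4\beta u^4 .
$$

Its $O(4)$ invariance implies that the antisymmetric tensor

$$
\tau\,\frac{P'(|U'|)}{|U'|}\,(U_aU_b'-U_bU_a')
$$

is constant, where $P'=dP/du$. For a non-constant solution, this tensor fixes the plane spanned by $U$ and $U'$. The field thus moves on a great circle, $U=e_1\cos\theta+e_2\sin\theta$, and

$$
\tau P'(\theta')=F^2\kappa .
\tag{3.2}
$$

Our $\theta$ is the arc length along this circle, not the polar angle used in Ref. [6].

For $\beta>0$, set $g=16\beta/F^2$ and $y=\sqrt g\,\theta'$. Equation (3.2) becomes $y+y^3=\sqrt g\,\kappa/\tau$, whose real root is

$$
y=\frac{2}{\sqrt3}\sinh\left(\frac13\,{\rm arsinh}\,\frac{3\sqrt{3g}\,\kappa}{2\tau}\right).
\tag{3.3}
$$

Using $y$ as the variable, we have $d\theta/dy=-\kappa(1+3y^2)/[y(1+y^2)^2]$. Hence

$$
\theta(\tau)=\theta(0)+\kappa\left[\frac1{1+y^2}+\frac12\ln\left(1+\frac1{y^2}\right)\right].
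\tag{3.4}
$$

This is the general non-constant solution. The curves of Ref. [6] follow from the $\mathcal O(p^2)$ formulas on replacing $\kappa\ln(\tau/\tau_0)$ by $\theta(\tau)$. As $\tau\to0$,

$$
\theta-\theta(0)\simeq\tfrac32\,(\kappa\tau^2/g)^{1/3},
$$

which is the power law found there, now with its coefficient.

Equation (3.2) holds for any even polynomial $P$, and it shows that the behavior at $\tau=0$ is decided by the last term kept. A highest term $cu^{2n}$ with $c>0$ gives $\theta-\theta(0)\propto\tau^{(2n-2)/(2n-1)}$. If $c<0$, then $P'$ is bounded above for $u>0$, and the solution cannot be continued to $\tau=0$. The sign of the quartic term is therefore essential, and we will see that the loop affects it.

## IV. The One-Loop Correction

### A. The equation of motion

We parametrize the quantum field as

$$
\Sigma=e^{i\Theta/2}\,e^{iX}\,e^{i\Theta/2},
\tag{4.1}
$$

where $\Theta$ is real, diagonal and traceless, and $X$ is Hermitian with zero diagonal. For $i<j$ we put $X_{ij}=(\phi^1_{ij}-i\phi^2_{ij})/F$.

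With $W=e^{iX}$ and $V_\mu=\partial_\mu\Theta$,

$$
{\rm Tr}\,\partial\Sigma^\dagger\partial\Sigma={\rm Tr}\left[\partial W^\dagger\partial W+\tfrac14\{V,W\}\{V,W^\dagger\}-iV(W^\dagger\partial W+\partial W\,W^\dagger)\right].
$$

The last term is $2\,{\rm Tr}\,V\partial X+\mathcal O(X^3)$, and ${\rm Tr}\,V\partial X=0$. The second term is ${\rm Tr}\,V^2+\frac14{\rm Tr}[V,X]^2+\mathcal O(X^3)$. Therefore

$$
\mathcal L^{(2)}=\frac{F^2}4\sum_i(\partial\Theta_i)^2+\frac12\sum_{i<j}\sum_{a=1,2}\left[(\partial\phi^a_{ij})^2-\frac14(\partial\Theta_i-\partial\Theta_j)^2(\phi^a_{ij})^2\right]+\mathcal O(X^3).
\tag{4.2}
$$

On the background (3.1), the $\phi^a_{ij}$ are free fields with time-dependent masses

$$
m_{ij}=\frac{|v_i-v_j|}{2}=\frac{\kappa_{ij}}{\tau^d},\qquad \kappa_{ij}=\frac{|\kappa_i-\kappa_j|}2 .
\tag{4.3}
$$

We consider states that share the spacetime symmetry of the background and its unbroken diagonal vector symmetry. Then $\langle X\rangle=0$. We define $\theta_i=\langle\Theta_i\rangle$ and $G_{ij}=G_{ji}=\langle(\phi^1_{ij})^2\rangle=\langle(\phi^2_{ij})^2\rangle$.

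The $\theta_i$ are the phases of the quark condensate through $\mathcal O(p^4)$. Indeed, at this order the condensate is a combination of $\langle\Sigma\rangle$ and the tree terms $\Sigma\,{\rm Tr}\,\partial\Sigma^\dagger\partial\Sigma$ and $\Sigma\,\partial\Sigma^\dagger\partial\Sigma$. Each of these is $e^{i\theta}$ times a real diagonal matrix.

Constant shifts of $\Theta$ are exact axial symmetries. Their currents are conserved, so $\tau^d$ times the mean charge density is constant. We use these constants to define the $\kappa_i$ beyond leading order.

Through $\mathcal O(p^4)$, we need the current of Eq. (4.2) to second order in the fluctuations, since three-field averages first enter at two loops. We also need the current of $\mathcal L^{(4)}$ on the background, where $\mathcal L^{(4)}=A({\rm Tr}\,v^2)^2+B\,{\rm Tr}\,v^4$ and ${\rm Tr}\,v^n=\sum_iv_i^n$. Differentiating with respect to $\Theta_i'$ and taking the traceless part gives

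$$
F^2\theta_i'+C_i-\sum_{j\ne i}(v_i-v_j)\,G_{ij}=F^2v_i,
\tag{4.4}
$$

$$
C_i=8A\,v_i\,{\rm Tr}\,v^2+8B\left(v_i^3-\frac1N{\rm Tr}\,v^3\right).
\tag{4.5}
$$

In the correction terms we have replaced $\theta_i'$ by $v_i$, which is accurate to this order.

It remains to renormalize $G$. We drop the indices $ij$ and let $G(r)$ be the two-point function at spacelike distance $r$. In a state with the short-distance behavior of the vacuum, the terms that are singular near $D=4$ come from the first two heat kernel coefficients, $1$ and $-m^2$ [13]:

$$
\frac{\Gamma(D/2-1)}{4\pi^{D/2}}\,r^{2-D}-\frac{m^2\,\Gamma(D/2-2)}{16\pi^{D/2}}\,r^{4-D}.
$$

Dimensional regularization sets both terms to zero at $r=0$. Subtracting them and expanding about $D=4$, we obtain $G=2\lambda m^2+G^r$, with

$$
G^r=\lim_{r\to0}\left[G(r)-\frac1{4\pi^2r^2}-\frac{m^2}{16\pi^2}\left(\ln\frac{\mu^2r^2}4+2\gamma-1\right)\right].
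\tag{4.6}
$$

For constant mass, $G(r)=mK_1(mr)/4\pi^2r$. The expansion

$$
\frac{K_1(z)}{z}=\frac1{z^2}+\frac14\left(\ln\frac{z^2}{4}+2\gamma-1\right)+\mathcal O(z^2\ln z)
\tag{4.7}
$$

then gives the standard result $G^r=(m^2/16\pi^2)\ln(m^2/\mu^2)$.

The divergent part of the sum in Eq. (4.4) is

$$
\frac\lambda2\sum_j(v_i-v_j)^3=\frac\lambda2\left(Nv_i^3+3v_i{\rm Tr}\,v^2-{\rm Tr}\,v^3\right).
$$

By Eq. (2.3), this is exactly the divergent part of $C_i$. Equation (4.4) therefore holds with $G^r$, $A^r$ and $B^r$, and it is independent of $\mu$.

In both geometries the modes will be Hankel functions of imaginary order. For real $\rho$ and $z>0$ we have $\overline{H^{(2)}_{i\rho}(z)}=e^{-\pi\rho}H^{(1)}_{i\rho}(z)$, so Nicholson's integral [14] reads

$$
e^{\pi\rho}\big|H^{(2)}_{i\rho}(z)\big|^2=e^{-\pi\rho}\big|H^{(1)}_{i\rho}(z)\big|^2=\frac8{\pi^2}\int_0^\infty dt\,K_0(2z\sinh t)\cos2\rho t .
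\tag{4.8}
$$

In the next two subsections, $\kappa$ stands for any non-zero $\kappa_{ij}$. Pairs with $\kappa_{ij}=0$ drop out of Eq. (4.4).

### B. Longitudinal expansion

Let $\vec k$ be the transverse momentum and $\nu$ the momentum conjugate to rapidity. The mode equation is

$$
u''+\frac{u'}\tau+\left(k^2+\frac{\rho^2}{\tau^2}\right)u=0,\qquad \rho=\sqrt{\nu^2+\kappa^2}.
$$

Its normalized solution with positive frequency at late times is

$$
u=\frac{\sqrt\pi}{2}\,e^{\pi\rho/2}H^{(2)}_{i\rho}(k\tau).
\tag{4.9}
$$

We take the state annihilated by the corresponding operators $a$. It describes a DCC with no accompanying incoherent pions. Under the Weyl map to $dS_3\times\mathbb R$, it is the Bunch–Davies state [15].

This choice is singled out by symmetry. The leading-order solution is invariant under a dilatation combined with a shift of $\theta$. The two-point function of a homogeneous state is specified by $n(\vec k,\nu)\sim\langle a^\dagger a\rangle$ and $c(\vec k,\nu)\sim\langle aa\rangle$. Since $u$ depends on $k$ and $\tau$ only through $k\tau$, dilatation invariance makes $n$ independent of $|\vec k|$. Vacuum behavior at short distances requires $n\to0$ as $k\to\infty$. Hence $n=0$, and the Cauchy–Schwarz inequality then gives $c=0$.

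We separate the two points by a transverse distance $r=2\tau\sin(\alpha/2)$, with $0<\alpha<\pi$. We use Eq. (4.8) and

$$
\int\frac{d^2k}{(2\pi)^2}e^{i\vec k\cdot\vec r}K_0(bk)=\frac1{2\pi(b^2+r^2)},\qquad r^2+4\tau^2\sinh^2t=2\tau^2(\cosh2t-\cos\alpha).
$$

These give

$$
\int\frac{d^2k}{(2\pi)^2}e^{i\vec k\cdot\vec r}|u|^2=\frac1{4\pi^2\tau^2}\int_0^\infty\frac{\cos\rho s\;ds}{\cosh s-\cos\alpha}=\frac{\sinh\rho(\pi-\alpha)}{4\pi\tau^2\sin\alpha\,\sinh\pi\rho}.
$$

We now integrate over $d\nu/2\pi$, using

$$
\frac{\sinh\rho(\pi-\alpha)}{\sinh\pi\rho}=e^{-\alpha\rho}-\frac{2\sinh\alpha\rho}{e^{2\pi\rho}-1},\qquad \int_0^\infty d\nu\,e^{-\alpha\rho}=\kappa K_1(\kappa\alpha).
$$

The result is

$$
G(r)=\frac1{4\pi^2\tau^2\sin\alpha}\left[\kappa K_1(\kappa\alpha)-2\int_0^\infty d\nu\,\frac{\sinh\alpha\rho}{e^{2\pi\rho}-1}\right].
\tag{4.10}
$$

At $\kappa=0$ the bracket is $\frac12\cot(\alpha/2)$, and we recover the vacuum value $1/4\pi^2r^2$.

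As $\alpha\to0$ we have $1/(\alpha\sin\alpha)=\tau^2/r^2+1/12+\mathcal O(\alpha^2)$. Equations (4.6) and (4.7) then give

$$
G^r=\frac1{16\pi^2}\left[m^2\ln\frac{m^2}{\mu^2}+\frac{w}{\tau^2}\right],
\tag{4.11}
$$

where

$$
w(\kappa)=\frac13-8\int_0^\infty\frac{\rho\,d\nu}{e^{2\pi\rho}-1}=\frac13-8\kappa^2\sum_{n\ge1}\left[K_0(2\pi n\kappa)+\frac{K_1(2\pi n\kappa)}{2\pi n\kappa}\right].
\tag{4.12}
$$

The series follows by expanding the denominator and setting $\nu=\kappa\sinh t$. The function $\rho/(e^{2\pi\rho}-1)$ is decreasing, and the integral equals $1/24$ at $\kappa=0$. Hence

$$
0<w(\kappa)<\tfrac13\qquad(\kappa>0).
\tag{4.13}
$$

### C. Spherical expansion

The surfaces of constant $\tau$ are now hyperbolic spaces. On the unit hyperboloid, $-\nabla^2$ has eigenvalues $k^2+1$ and spectral kernel $k\sin k\chi\,dk/(2\pi^2\sinh\chi)$, where $\chi$ is the geodesic distance [13]. Writing the mode function as $\psi_k/\tau$ and setting $s=\ln\tau$, we find

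$$
\partial_s^2\psi_k+\omega^2\psi_k=0,\qquad \omega^2=k^2+4\xi^2,\qquad \xi=\frac{\kappa}{2\tau^2}=\frac{m\tau}{2}.
$$

Since $|\partial_s\omega|/\omega^2\le1/\xi$, all modes are adiabatic at early times. We take them to be unexcited at those times, which selects

$$
\psi_k=\sqrt{\frac\pi8}\,e^{-\pi k/4}H^{(1)}_{ik/2}(\xi).
\tag{4.14}
$$

This condition can be imposed within the range of the momentum expansion when $\kappa\gg(4\pi F)^{-2}$, because $\xi\gg1$ and $m\ll4\pi F$ are then compatible.

By Eq. (4.8), $|\psi_k|^2=\pi^{-1}\int_0^\infty f(t)\cos kt\,dt$, with $f(t)=K_0(2\xi\sinh t)$. Inverting the cosine transform and differentiating gives

$$
\int_0^\infty dk\,k\sin k\chi\,|\psi_k|^2=-\frac12\frac{df}{d\chi}
$$

in the sense of distributions. The equal-time correlator is therefore

$$
G=\cosh\chi\;\frac{mK_1(mR)}{4\pi^2R},\qquad R=\tau\sinh\chi .
\tag{4.15}
$$

The Minkowski distance between the points is $r=2\tau\sinh(\chi/2)$, so $\cosh\chi/R^2=1/r^2+1/4\tau^2+\mathcal O(r^2)$. Equations (4.6) and (4.7) again give Eq. (4.11), now with

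$$
w=1\qquad(d=3).
\tag{4.16}
$$

The two calculations can be checked against each other. For a slowly varying mass, the first gradient term in the effective Lagrangian is proportional to $(\partial m^2)^2/m^2$. Its variation is proportional to $2\Box m^2/m^2-(\partial m^2)^2/m^4=4d/\tau^2$. The large-$\kappa$ values of $w$ must therefore be proportional to $d$, and they are $1/3$ and $1$.

Equation (4.14) also determines the pion production. We have

$$
H^{(1)}_{ik/2}=\frac{e^{\pi k/2}J_{ik/2}-J_{-ik/2}}{\sinh(\pi k/2)},
$$

and $J_{\pm ik/2}(\xi)\propto\tau^{\mp ik}$ at late times, with coefficients of equal modulus. The negative and positive frequency amplitudes thus have moduli in the ratio $e^{-\pi k/2}$. The occupation number is

$$
n_k=\frac1{e^{\pi k}-1}.
\tag{4.17}
$$

This is a Planck spectrum in the momentum $k/\tau$, with temperature $1/\pi\tau$ for every $\kappa\neq0$. The mechanism is the one known for exponentially varying frequencies in cosmology [16]. In the same modes the Minkowski vacuum has occupation $1/(e^{2\pi k}-1)$ [13], so the excess created by the DCC is $1/(2\sinh\pi k)$. For a two-flavor condensate in the $\sigma$–$\pi^0$ plane, the created pairs are $\pi^+\pi^-$.

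## V. The $\mathcal O(p^4)$ Solutions

We insert Eq. (4.11) into Eq. (4.4). Each correction term is a power of $\tau$, or a power times $\ln\tau$, and can be integrated directly. For $d=1,3$ and any $N$,

$$
\boxed{\begin{aligned}
\theta_i={}&\theta_i^{(0)}+\frac{\tau}{(3d-1)F^2}\left[C_i^r-\frac1{64\pi^2}\sum_{j}(v_i-v_j)^3\left(\ln\frac{m_{ij}^2}{\mu^2}-\frac{2d}{3d-1}\right)\right]\\
&-\frac1{(d+1)(4\pi F)^2\,\tau}\sum_{j}(v_i-v_j)\,w_{ij}.
\end{aligned}}
\tag{5.1}
$$

Here $\theta_i^{(0)}=\int v_i\,d\tau$ is the leading-order solution, and $C_i^r$ is Eq. (4.5) with renormalized couplings. The constants are $w_{ij}=w(\kappa_{ij})$ for $d=1$ and $w_{ij}=1$ for $d=3$. Terms with $v_i=v_j$ are omitted.

For $N=2$ and $d=1$, Eqs. (5.1) and (2.4) give Eq. (1.1). For $N=2$ and $d=3$ they give

$$
\theta=\theta_\infty-\frac{\kappa}{2\tau^2}+\frac{\kappa}{(4\pi F)^2\tau^4}\left[\frac{\kappa^2}{4\tau^4}\left(\ln\frac{\Lambda^2\tau^6}{\kappa^2}+\frac34\right)-\frac12\right].
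\tag{5.2}
$$

To measure the size of the two-flavor correction, we use the chirally invariant speed $\theta'=v(1-\delta)$. In both geometries,

$$
\delta=\frac1{8\pi^2F^2}\left[v^2\ln\frac{\Lambda^2}{v^2}-\frac{w}{\tau^2}\right].
\tag{5.3}
$$

The first term is the one that arises at constant speed, as in Ref. [9]. The second is the entire effect of the time dependence at this order.

Since $w>0$, and since $v^2\ln(\Lambda^2/v^2)$ has its maximum at $v^2=\Lambda^2/e$, we obtain two statements that hold for every amplitude:

$$
\delta<\frac{\Lambda^2}{8\pi^2eF^2}\approx0.16,\qquad\text{and}\qquad \delta<0\ \text{ whenever }\ v\ge\Lambda .
\tag{5.4}
$$

Both statements survive the addition of incoherent pions. In a different state, $G^r$ is increased by the mode integral of $2n|u|^2+2\,{\rm Re}(c\,u^2)$, and $\delta$ is decreased by $2/F^2$ times the same quantity. For random phases ($c=0$) this quantity is non-negative.

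The classical solution behaves very differently. There $\theta'/v=1/(1+y^2)$, which falls to zero at early times. Its coupling $\beta=2\times10^{-3}$ is the value of Eq. (2.4) at $\mu\approx0.15$ GeV. The loop replaces $\mu$ by a scale of order $v$, and the coupling at that scale passes through zero at $v=\Lambda$.

We now take the parameters of Ref. [6], namely $d=1$ and $\kappa=\sqrt2$. Equation (4.12) gives $w=0.332$. With the central value $\Lambda=547$ MeV,

$$
\delta=\frac{0.114\ {\rm fm}^2}{\tau^2}\,\ln\frac{\tau^2}{(0.554\ {\rm fm})^2}.
\tag{5.5}
$$

The table shows $\tau\theta'/\kappa$, which equals one at $\mathcal O(p^2)$, as evaluated from Eqs. (3.3) and (5.5).

| $\tau$ (fm) | 1.0 | 0.7 | 0.5 | 0.4 | 0.3 | 0.2 |
|---|---|---|---|---|---|---|
| Classical, $\beta=2\times10^{-3}$ | 0.83 | 0.75 | 0.66 | 0.60 | 0.53 | 0.43 |
| Complete $\mathcal O(p^4)$ | 0.87 | 0.89 | 1.09 | 1.47 | 2.6 | 6.8 |

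The correction is below 14% for $\tau\ge0.5$ fm, and it changes sign at $0.55$ fm. It equals the leading term at $\tau=0.34\pm0.02$ fm, where the error is that due to $\Lambda$. At $0.2$ fm it is 5.8 times the leading term. The last two entries of the table should thus be read as a failure of the expansion, not as a prediction of faster precession.

The neglected pion mass does not affect this conclusion. To first order it adds a force of magnitude at most $m_\pi^2$ along the great circle, oscillating as $\tau^{\pm i\kappa}$. Since $\tau^{-1}(\tau\,(\tau^{2+i\kappa})')'=(2+i\kappa)^2\tau^{i\kappa}$, the response that vanishes at $\tau=0$ changes $\theta'$ by a fraction of at most $m_\pi^2\tau^2/(\kappa\sqrt{4+\kappa^2})$. For $\kappa=\sqrt2$ this is below 5% when $\tau\le0.55$ fm. It becomes comparable to $\delta$ near $\tau=1$ fm.

## VI. Conclusions

We have found the boost-invariant DCC through $\mathcal O(p^4)$, with the pion loop included. The solution, Eq. (5.1), is exact in the amplitude and applies to any number of massless flavors, in longitudinal and spherical expansion. Its divergences cancel against the known counterterms. For two flavors it contains no couplings beyond those measured in $\pi\pi$ scattering. In the spherical case it is accompanied by the amplitude-independent pair spectrum (4.17).

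The classical solutions of Ref. [6] have the closed form (3.4), and they do stabilize as $\tau\to0$. This behavior relies on a four-derivative coupling that stays positive, and it is absent from the complete $\mathcal O(p^4)$ term. That term slows the precession by at most about 16% and then changes sign. For the amplitude of Ref. [6], it is a small correction down to about 0.5 fm, and the expansion fails well before 0.2 fm is reached.

Our results refer to the quantum states specified in Section IV; other homogeneous states enter through the additive term described in Section V. We have not computed the $\mathcal O(p^6)$ corrections, and we have only estimated the effect of the quark masses. The behavior of the condensate in QCD as $\tau\to0$ lies outside the momentum expansion and is not determined here.
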